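\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cond}[prop]{Conditions}
\newtheorem{definition}[prop]{Definition}

\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\dvol}{dvol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A restriction estimate using rectangles and bushes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Guth's theorem that the extension operator of a compact, positively curved smooth surface in $\RR^3$ maps $L^\infty$ to $L^p(\RR^3)$ for $p>3.25$. The argument covers all $p>3.2$. It rests on an elementary fourth moment inequality and a greedy decomposition of tubes into bushes. It does not use polynomial partitioning, multilinear estimates, the decoupling theorem or $\epsilon$-removal.
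\end{abstract}

\maketitle

This paper gives an elementary proof of Guth's restriction estimate in three dimensions. The extension operator of a surface $S\subset\RR^3$ is
$$E_Sf(x):=\int_S e^{i\omega\cdot x}f(\omega)\dvol_S(\omega).$$

\begin{theorem}\label{main}
Let $S\subset\RR^3$ be a compact $C^\infty$ surface, with or without boundary, whose second fundamental form is strictly positive. Then for every $p>16/5$, and in particular for every $p>3.25$,
$$\|E_Sf\|_{L^p(\RR^3)}\le C(p,S)\|f\|_{L^\infty(S)}.$$
\end{theorem}

Stein \cite{St} conjectured this bound for $p>3$. Tao \cite{T3}, building on Wolff \cite{Wo}, obtained $p>10/3$, and Guth \cite{G} obtained $p>3.25$ by polynomial partitioning. Wang and Wu \cite{WW} reached $p>22/7$ using decoupling and the Furstenberg set estimate, and a proof for the whole range $p>3$ was recently announced in \cite{OA}. Thus the statement of Theorem \ref{main} is known. Our contribution is the proof, which assumes nothing beyond Plancherel's theorem, H\"older's inequality and calculus.

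We first recall the closest earlier work, and then sketch the two halves of the argument.

\subsection{Background on restriction and decoupling}

The shortest earlier route to Guth's theorem that we know of is also due to Wang and Wu. They point out in \cite{WW} that $p>16/5$ follows by playing an $L^4$ estimate against an $L^2$ estimate, with the overlap of the wave packets controlled by a two-ends version of Bourgain's Kakeya bound \cite{B}. We follow this scheme, and the exponent $16/5$ is theirs.

Written out in full, that route has several layers. The $L^4$ estimate is the refined decoupling theorem \cite{GIOW}, which is deduced by a multiscale argument from the decoupling theorem of Bourgain and Demeter \cite{BD}. (For the paraboloid in $\RR^3$, Lai and Xu \cite{LX} and Oliveira and Ramos \cite{OR} have recently proved sharp decoupling by an elementary variational argument with entropy.) The two-ends condition is arranged by pigeonholing and induction on scales, and then fed into the Kakeya estimate. The result is a local bound with a loss of $R^\epsilon$, which is removed by the method of \cite{T1}.

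We simplify each layer.
\begin{itemize}
\item In place of decoupling we use Lemma \ref{onestep}, which is proved by expanding a fourth power and applying Cauchy--Schwarz. It applies directly to general surfaces. It has an error term, but this term is harmless in the one iteration that leads to the refined estimate.
\item A single greedy algorithm supplies both the two-ends decomposition and the Kakeya estimate. There is no pigeonholing of amplitudes, multiplicities or shadings, and no broad--narrow analysis.
\item The induction on scales loses only a factor $1+O(R^{-c})$ at scale $R$. So it gives the global estimate directly.
\end{itemize}

To our knowledge Lemma \ref{onestep} and its proof are new. Several other ideas are borrowed. The expansion into approximate rectangles, sorted by their longer side, also occurs in \cite{LX} and \cite{OR}. Separating the high and low frequencies of a square is the idea of the high--low method \cite{GMW}. A form of refined decoupling with a continuous weight, derived from \cite{BD} and H\"older's inequality, appears in Section 3 of \cite{E}. Removing bushes and treating each one by C\'ordoba's planar estimate \cite{C} is Bourgain's method in \cite{B}. The splitting into near and far wave packets comes from \cite{Wo}, and an induction with a random grid and constants close to $1$ was used for the cone in \cite{T2}.

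\subsection{Rectangles and the fourth moment}

Suppose that $U_i$ has Fourier support very close to a cap of the paraboloid lying over $i\in\ZZ^2$. Then $\int U_i\bar U_jU_k\bar U_l$ vanishes unless $i,j,k,l$ roughly form a rectangle, say with longer side $ij$. The integral is at most $\|U_iU_j\|_2\|U_kU_l\|_2$. Now $\|U_iU_j\|_2^2$ is the inner product of $|U_i|^2$ with $|U_j|^2$. Apart from very low frequencies, it only sees the frequencies of $|U_i|^2$ that are nearly perpendicular to $j-i$.

Fix the diagonal $ik$. Then $j$ moves on the circle with diameter $ik$, and a line through $i$ meets this circle in just one more point. So different rectangles with this diagonal use essentially disjoint parts of the spectrum of $|U_i|^2$, and we can sum over them without loss. This gives $\|\sum U_i\|_4^2\lesssim\sum\|U_i\|_4^2$, up to a low frequency term.

Now let $u$ be a sum of wave packets of unit width and duration, with speeds at most $N$ and total mass $W$. Let $g(x,t)$ be the mass of the packets passing through $(x,t)$. Iterating the inequality above gives $\int|u|^4/g\lessapprox W$, where $\lessapprox$ hides small powers of $N$.

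\subsection{Bushes and the restriction problem}

For bounded data, each unit disk of velocities carries mass $O(1)$, so $W\lesssim N^2$. A bush is a set of packets passing through a common point, its root. We remove bushes one at a time, heavy ones first. Then we cut time into short intervals. On an interval near the time of its root, a packet is handled by induction. On the other intervals its bush has spread out, and contributes $\lessapprox1$ to $g$. There are at most $W/\beta$ bushes of mass about $\beta$, so together they contribute $\lessapprox\min(\beta,W/\beta)\lesssim N$. Projecting from the roots and using a planar estimate, we also get $\int g^{5/2}\lessapprox NW$. For these far packets, H\"older's inequality and local orthogonality give
$$\int|u|^{16/5}\le\Big(\int\frac{|u|^4}{g}\Big)^{3/5}\Big(\int|u|^2g^{3/2}\Big)^{2/5}\lessapprox N^{2/5}W.$$
This is the rescaled restriction estimate at $p=16/5$. For larger $p$, the bound $g\lessapprox N$ gains a power of $N$, which pays for all the small losses.

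\subsection{Outline of the paper}

Section 1 reduces Theorem \ref{main} to a recursive inequality and sets up the wave packets. Section 2 proves the weighted $L^4$ estimate, and Section 3 proves the recursive inequality. Each of these two sections uses one geometric lemma, and both lemmas are proved in Section 4.

\section{Preliminaries}

\subsection{Statement of the recursive inequality}

Write $e(s)=e^{2\pi is}$. For $h:\RR^2\to\RR$ and $(x,t)\in\RR^2\times\RR$, let
$$E_hf(x,t):=\int_{\RR^2}e\big(x\cdot\xi+th(\xi)\big)f(\xi)\,d\xi.$$

\begin{cond}\label{nice}
The function $h$ is $C^\infty$ on $\RR^2$, and
\begin{enumerate}
\item $\|\nabla^2h(\xi)-\mathrm{Id}\|\le1/100$ in operator norm, for all $\xi$;
\item every derivative of $h$ of order at least $3$ is bounded.
\end{enumerate}
\end{cond}

Fix such an $h$ and an exponent $p\in(16/5,4]$. Put
$$\gamma:=p-16/5,\qquad M:=\lceil100/\gamma\rceil.$$
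The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $h$ and $p$. The induction runs over functions that are bounded on average at scale $R^{-1/2}$.

\begin{definition}
Let $R\ge1$. A function $f\in L^2(\RR^2)$ is $R$-admissible if it is supported in $B(0,1+R^{-1/2})$ and
$$\|f\|_{L^2(B(\xi,r))}\le r+R^{-1/2}\quad\text{for all }\xi\in\RR^2,\ r>0.$$
We let $\cC(R)$ be the least constant such that every $R$-admissible $f$ obeys
$$\|E_hf\|_{L^p(\RR^2\times[0,R])}\le\cC(R)\|f\|_2^{2/p}.$$
\end{definition}

Multiplication by $e(t_0h)$ preserves admissibility, so $[0,R]$ may be replaced by any interval of length at most $R$. For admissible $f$ we have $\|E_hf\|_\infty\lesssim1$ and $\|E_hf(\cdot,t)\|_2=\|f\|_2$. Hence $\cC(R)\lesssim R^{1/p}$.

\begin{theorem}\label{recursion}
There is a constant $C_1=C_1(h,p)$ such that for $R\ge16^M$ and $K=\lceil R^{1/M}\rceil$,
$$\cC(R)\le(1+2/K)\,\cC(R/K)+C_1/K.$$
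\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{recursion}]
We have $\cC(R)+C_1\le(1+2R^{-1/M})(\cC(R/K)+C_1)$. Iterate until the scale falls below $16^M$. Each step divides the scale by at least $16$, so the product of the factors is at most $\exp(2\sum_{n\ge0}16^{-n/M})$. Thus $\cC(R)\lesssim1$ for all $R$. If $f$ is supported in the unit disk and $|f|\le1/2$, then $f$ is $R$-admissible for every $R$. Using the intervals $[-R/2,R/2]$ and letting $R\to\infty$, we get $\|E_hf\|_{L^p(\RR^3)}\lesssim1$.

Near any of its points, and in suitable affine coordinates, $S$ is contained in the graph of $|\xi|^2/2+h_0(\xi)$, where $h_0$ is smooth and $h_0(\xi)=O(|\xi|^3)$. Let $\chi$ be a smooth cutoff equal to $1$ near the origin. For small $r$, the function $h(\xi)=|\xi|^2/2+\chi(\xi/r)h_0(\xi)$ obeys Conditions \ref{nice}. So by compactness, $S$ is a finite union of pieces to which the previous paragraph applies. The changes of coordinates and the density of $\dvol_S$ only affect the constant. This proves the theorem for $16/5<p\le4$. Larger $p$ follow because $\|E_Sf\|_\infty\le C(S)\|f\|_\infty$.
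\end{proof}

\subsection{Parabolic scaling}

For the rest of the paper, fix $R\ge16^M$ and an $R$-admissible $f$. Put $N=R^{1/2}$ and $K=\lceil R^{1/M}\rceil$. Note that $K\ge16$, $K^M\ge N^2$ and $(\log N)^3\lesssim K$. We rescale so that the wave packets have unit size. Let
$$F(\xi):=f(\xi/N),\qquad H(\xi):=N^2h(\xi/N),\qquad W:=\|F\|_2^2=N^2\|f\|_2^2\lesssim N^2.$$
Then
\begin{equation}\label{scaling}
E_HF(x,t)=N^2E_hf(Nx,N^2t).
\end{equation}
The function $F$ is supported in $B(0,N+1)$, and $\|F\|_{L^2(B(\xi,r))}\le r+1$ for every disk. The function $H$ obeys Conditions \ref{nice} with the same bounds as $h$. The first condition implies
\begin{equation}\label{grad}
|\nabla H(\xi)-\nabla H(\xi')-(\xi-\xi')|\le|\xi-\xi'|/100.
\end{equation}

\subsection{Wave packets}

Choose a smooth real function $\varphi$ supported in $(-1,1)^2$ with $\sum_{c\in\ZZ^2}\varphi(\xi-c)^2=1$. For $T=(c_T,y_T)\in\ZZ^2\times\frac12\ZZ^2$, define
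$$\varphi_T(\xi):=\tfrac12\varphi(\xi-c_T)e(-y_T\cdot\xi),\qquad a_T:=\langle F,\varphi_T\rangle,\qquad w_T:=|a_T|^2.$$
We call $w_T$ the mass of $T$. Its velocity is $v_T:=-\nabla H(c_T)$, and its position at time $t$ is $x_T(t):=y_T+tv_T$. Let $\TT$ be the set of $T$ with $w_T>0$. For $A\subset\TT$, put
$$F_A:=\sum_{T\in A}a_T\varphi_T,\qquad f_A(\xi):=F_A(N\xi),\qquad w(A):=\sum_{T\in A}w_T.$$
Parseval's identity on a square of side $2$ gives
\begin{equation}\label{parseval}
\sum_{T:\,c_T=c}w_T=\int|F(\xi)|^2\varphi(\xi-c)^2\,d\xi.
\end{equation}
So the map from a function to its coefficients is an isometry from $L^2$ into $\ell^2$. Consequently $w(\TT)=W$, $F_\TT=F$, and $\|F_A\|_2^2\le w(A)$. Every $T\in\TT$ has $|c_T|\le N+3$. By \eqref{grad} and \eqref{parseval}, the velocities lie in a disk of radius $O(N)$, and
\begin{equation}\label{velocity}
w\big(\{T:|v_T-v|\le1\}\big)\lesssim1\quad\text{for all }v\in\RR^2.
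\end{equation}

\begin{lemma}\label{subset}
For every $A\subset\TT$, the function $f_A$ is $R/K$-admissible, and $\|f_A\|_2^2\le N^{-2}w(A)$.
\end{lemma}

\begin{proof}
The support of $\varphi_T$ has diameter less than $3$, so $F_A$ is supported in $B(0,N+4)$. Let $A'$ consist of those $T\in A$ for which this support meets $B(\xi,r)$. By \eqref{parseval},
$$\|F_A\|_{L^2(B(\xi,r))}^2\le\|F_{A'}\|_2^2\le w(A')\le\|F\|_{L^2(B(\xi,r+3))}^2\le(r+4)^2.$$
Now undo the scaling and note that $4/N\le(R/K)^{-1/2}$.
\end{proof}

In dimension $1$, $2$ or $3$, let $\eta$ denote a fixed Schwartz function with $|\eta|\ge1$ on the unit ball and with Fourier support in the unit ball. For a finite non-empty set $A\subset\TT$, define
$$u_A(x,t):=\eta(t)E_HF_A(x,t),\qquad g_A:=\sum_{T\in A}w_T\chi_T,\qquad\chi_T(x,t):=\big(1+|t|+|x-x_T(t)|\big)^{-M}.$$
Then $g_A>0$ and $\int g_A\lesssim w(A)$. The function $u_A$ is Schwartz, and its Fourier transform is $F_A(\xi)\hat\eta(\omega-H(\xi))$.

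\begin{lemma}\label{packets}
Let $A\subset\TT$ be finite and non-empty.
\begin{enumerate}
\item If $c_T$ takes at most $n$ values on $A$, then $|u_A|^2\lesssim n\,g_A$.
\item Suppose that $\lambda:\RR^2\to(0,\infty)$ obeys $\lambda(x')\sim\lambda(x)$ for $|x'-x|\le1$. Then for every $t$,
$$\int|u_A(x,t)|^2\lambda(x)\,dx\lesssim\int g_A(x,t)\lambda(x)\,dx.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_T(\xi)=H(c_T+\xi)-H(c_T)-\nabla H(c_T)\cdot\xi$. Each derivative of $H_T$ is bounded on $[-1,1]^2$, uniformly in $T$ and $N$. Integrating by parts,
$$|E_H\varphi_T(x,t)|=\frac12\Big|\int e\big((x-x_T(t))\cdot\xi\big)\,e(tH_T(\xi))\varphi(\xi)\,d\xi\Big|\lesssim\frac{(1+|t|)^M}{(1+|x-x_T(t)|)^M}.$$
Hence $|u_A|\lesssim\sum_{T\in A}|a_T|\chi_T$. Since $\sum_{T:c_T=c}\chi_T\lesssim1$ for each $c$, Cauchy--Schwarz gives (1).

For (2), split $A$ into the sets $A_c=\{T\in A:c_T=c\}$. The functions $x'\mapsto\eta(x'-x)u_{A_c}(x',t)$ have boundedly overlapping Fourier supports. By Plancherel and (1),
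$$\int_{B(x,1)}|u_A(x',t)|^2dx'\lesssim\sum_c\int|\eta(x'-x)|^2g_{A_c}(x',t)\,dx'\lesssim g_A(x,t),$$
where we used $\chi_T(x',t)\le(1+|x'-x|)^M\chi_T(x,t)$. Multiply by $\lambda(x)$ and integrate in $x$.
\end{proof}

\section{The fourth moment}

In this section we prove the following estimate, which plays the role of refined decoupling.

\begin{prop}\label{weighted}
For every finite non-empty set $A\subset\TT$,
$$\int_{\RR^3}\frac{|u_A|^4}{g_A}\lesssim K^8w(A).$$
\end{prop}

\subsection{Summing over rectangles}

The two lemmas of this subsection hold for any smooth $H$ with $\|\nabla^2H-\mathrm{Id}\|\le1/100$, with constants independent of $H$. For $i,k\in\ZZ^2$, let
$$\Phi_{ik}(\xi):=H(\xi)+H(i+k-\xi)-H(i)-H(k).$$
For the paraboloid, the zero set of $\Phi_{ik}$ is the circle with diameter $ik$. Our first geometric lemma says that a line through $i$ crosses the far half of this circle once, and transversally. It is proved in Section 4.

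\begin{lemma}\label{count}
Let $C_0\ge1$, let $i,k\in\ZZ^2$, and let $J(i,k)$ be the set of $j\in\ZZ^2$ such that
$$|j-k|\le|j-i|+C_0\quad\text{and}\quad|\Phi_{ik}(j)|\le C_0(1+|j-i|).$$
For each unit vector $\nu$, at most $O(C_0^2)$ points $j\in J(i,k)$ obey $|(\nabla H(j)-\nabla H(i))\cdot\nu|\le C_0$.
\end{lemma}

\begin{lemma}\label{onestep}
Let $0<\rho\le\sigma$. Let $U_i$ be Schwartz functions on $\RR^3$, indexed by at most $n$ points $i\in\ZZ^2$, such that $\hat U_i$ is supported in
$$\{(\xi,\omega):|\xi-\sigma i|\le2\sigma,\ |\omega-H(\xi)|\le\rho\sigma\}.$$
Then, with an absolute constant,
$$\Big\|\sum_iU_i\Big\|_4^2\lesssim\sum_i\|U_i\|_4^2+n\rho\sum_i\|U_i\|_{L^4_tL^2_x}^2.$$
\end{lemma}

\begin{proof}
Replacing $U_i$, $H$ and $\rho$ by $U_i(x/\sigma,t/\sigma^2)$, $\sigma^{-2}H(\sigma\xi)$ and $\rho/\sigma$ multiplies every term by $\sigma^2$. So we may assume that $\sigma=1$ and $\rho\le1$. We may also assume that no $U_i$ is zero.

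Let $\cQ$ be the set of quadruples $(i,j,k,l)$ with
$$\int U_i\bar U_jU_k\bar U_l\ne0\quad\text{and}\quad|i-j|+|k-l|\ge|i-l|+|j-k|.$$
Exchanging $j$ and $l$ preserves the integral and reverses the inequality. Therefore
\begin{equation}\label{expand}
\Big\|\sum_iU_i\Big\|_4^4\le2\sum_{\cQ}\|U_iU_j\|_2\|U_kU_l\|_2.
\end{equation}
If $(i,j,k,l)$ lies in $\cQ$, then so do $(j,i,l,k)$, $(k,l,i,j)$ and $(l,k,j,i)$.

We claim that every quadruple in $\cQ$ obeys
\begin{equation}\label{rectangle}
|i+k-j-l|\le8\quad\text{and}\quad j\in J(i,k),
\end{equation}
for a suitable absolute constant $C_0\ge10$. The Fourier supports of $U_iU_k$ and $U_jU_l$ must meet. So there are points $\xi_1,\xi_2,\xi_3,\xi_4$, within distance $2$ of $i,j,k,l$ respectively, with
$$\xi_1+\xi_3=\xi_2+\xi_4,\qquad|H(\xi_2)+H(\xi_4)-H(\xi_1)-H(\xi_3)|\le4.$$
This gives $|i+k-j-l|\le8$, and then the inequality defining $\cQ$ gives $|j-k|\le|j-i|+8$. Subtracting an affine function from $H$ changes neither the alternating sum above nor $\Phi_{ik}$. So in estimating $\Phi_{ik}(j)$ we may suppose that $\nabla H(j)=0$. Then $|\nabla H|\lesssim1+|j-i|$ within distance $O(1)$ of the four points. Moving them to $i,j,k,i+k-j$ shows that $|\Phi_{ik}(j)|\lesssim1+|j-i|$. This proves \eqref{rectangle}.

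Next we estimate $\|U_iU_j\|_2$. Let $m_i=\|U_i\|_4^2$, and let $\mu_i$ be the probability measure on $\RR^3$ with density $m_i^{-2}\big|\widehat{|U_i|^2}\big|^2$. A point $(\zeta,\omega)$ in the support of $\mu_i$ is a difference of two points in the support of $\hat U_i$. Since $|\nabla H-\nabla H(i)|\le3$ on $B(i,2)$, it obeys $|\omega-\nabla H(i)\cdot\zeta|\le3|\zeta|+2\rho$. So the supports of $\mu_i$ and $\mu_j$ can meet only in
$$V_{ij}:=\{(\zeta,\omega):|(\nabla H(j)-\nabla H(i))\cdot\zeta|\le6|\zeta|+4\rho\}.$$
Put $q_{ij}=\mu_i(V_{ij})$. By Plancherel and Cauchy--Schwarz,
$$\|U_iU_j\|_2^2=\int|U_i|^2|U_j|^2\le m_im_j(q_{ij}q_{ji})^{1/2}.$$
By the inequality of arithmetic and geometric means,
\begin{align*}
\|U_iU_j\|_2\|U_kU_l\|_2&\le(m_im_jm_km_l)^{1/2}(q_{ij}q_{ji}q_{kl}q_{lk})^{1/4}\\
&\le\tfrac14\big(m_im_kq_{ij}+m_jm_lq_{ji}+m_km_iq_{kl}+m_lm_jq_{lk}\big).
\end{align*}
By the symmetries of $\cQ$, the four terms have the same sum over $\cQ$. So \eqref{expand} and \eqref{rectangle} give
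\begin{equation}\label{diagonals}
\Big\|\sum_iU_i\Big\|_4^4\lesssim\sum_{i,k}m_im_k\sum_{j\in J(i,k)}\mu_i(V_{ij}),
\end{equation}
where $i,j,k$ run over the given index set.

Fix $i$ and $k$. By Lemma \ref{count} with $\nu=\zeta/|\zeta|$, a point with $|\zeta|>\rho$ lies in $O(1)$ of the sets $V_{ij}$ in the inner sum. Any other point lies in at most $n$ of them. So the inner sum is $\lesssim1+n\mu_i\{|\zeta|\le\rho\}$. At time $t$, the spatial Fourier transform of $|U_i|^2$ is bounded by $\|U_i(\cdot,t)\|_2^2$. Hence, by Plancherel in $t$,
$$m_i\,\mu_i\{|\zeta|\le\rho\}\le m_i\,\mu_i\{|\zeta|\le\rho\}^{1/2}\lesssim\rho\|U_i\|_{L^4_tL^2_x}^2.$$
Thus the right-hand side of \eqref{diagonals} is
$$\lesssim\Big(\sum_km_k\Big)\sum_i\Big(m_i+n\rho\|U_i\|_{L^4_tL^2_x}^2\Big),$$
and the lemma follows by taking square roots.
\end{proof}

\subsection{Iterating with a weight}

\begin{proof}[Proof of Proposition \ref{weighted}]
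Consider the squares $\tau=c+[0,s)^2$ with $s\in\{K^2,K^3,\dots,K^M\}$ and $c\in s\ZZ^2$. Let $u_\tau$, $g_\tau$ and $w(\tau)$ be the quantities attached to $\{T\in A:c_T\in\tau\}$. We ignore the squares for which this set is empty. Put
$$X_\tau:=\int|u_\tau|^4/g_\tau.$$
If $s=K^2$, then Lemma \ref{packets}(1) gives $X_\tau\lesssim K^8\int g_\tau\lesssim K^8w(\tau)$. If $s\ge K^3$, we will show that
\begin{equation}\label{step}
X_\tau\lesssim\sum_{\theta\subset\tau}X_\theta+K^6w(\tau),
\end{equation}
where $\theta$ runs over the subsquares of side $s/K$. Fewer than $M$ iterations then give $X_\tau\lesssim K^8w(\tau)$ for $s=K^M$. Four squares of that size contain all the $c_T$, and $g_\tau\le g_A$, so the proposition follows.

To prove \eqref{step}, we localize to boxes on which the weights are nearly constant. Let $L(x,t)=(x+t\nabla H(c),st)$, so that $\det L=s$. If $c_T\in\tau$, then $|v_T+\nabla H(c)|\le2s$, and so $|t|+|x-tv_T|\le4|L(x,t)|$. It follows that
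\begin{equation}\label{slow}
g_\theta(z')\lesssim\big(1+|L(z'-z)|\big)^Mg_\theta(z)\quad\text{for all }z,z'\in\RR^3,
\end{equation}
and likewise for $g_\tau$. Let $\eta_z(z')=\eta(L(z'-z))$. By \eqref{slow}, $s\int|\eta_z(z')|^4g_\theta(z)^{-1}dz\sim g_\theta(z')^{-1}$. Therefore
\begin{equation}\label{average}
X_\theta\sim s\int\frac{\|\eta_zu_\theta\|_4^4}{g_\theta(z)}\,dz,
\end{equation}
and likewise for $X_\tau$.

Fix $z=(x,t)$. The Fourier transform of $\eta_z$ is supported where $|\zeta|\le1$ and $|\omega-\nabla H(c)\cdot\zeta|\le s$. Within distance $3$ of $\tau$ we have $|\nabla H-\nabla H(c)|\le2s$. So the Fourier transform of $\eta_zu_\theta$ is supported where $\Dist(\xi,\theta)\le3$ and $|\omega-H(\xi)|\le4s$. Hence Lemma \ref{onestep} applies to the functions $\eta_zu_\theta$, with $\sigma=s/K$, $\rho=4K\le\sigma$ and $n=K^2$.

We estimate its error term. We have $|\eta_z(z')|^2\lesssim(1+|L(z'-z)|)^{-2M}$. Writing $z'=(x',t')$ and using Lemma \ref{packets}(2) and \eqref{slow}, we get
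$$\int|\eta_zu_\theta|^2(x',t')\,dx'\lesssim g_\theta(z)\int\big(1+|L(z'-z)|\big)^{-M}dx'\lesssim\frac{g_\theta(z)}{1+s|t'-t|}.$$
So $\|\eta_zu_\theta\|_{L^4_tL^2_x}^2\lesssim s^{-1/2}g_\theta(z)$. Since $\sum_\theta g_\theta=g_\tau$, Lemma \ref{onestep} and Cauchy--Schwarz give
$$\|\eta_zu_\tau\|_4^4\lesssim\Big(\sum_\theta\|\eta_zu_\theta\|_4^2\Big)^2+\frac{K^6}{s}g_\tau(z)^2\le g_\tau(z)\sum_\theta\frac{\|\eta_zu_\theta\|_4^4}{g_\theta(z)}+\frac{K^6}{s}g_\tau(z)^2.$$
Multiply by $s/g_\tau(z)$ and integrate in $z$. By \eqref{average}, the result is \eqref{step}.
\end{proof}

\section{The induction on scales}

\subsection{Near and far wave packets}

For $T\in\TT$, define the tube
$$T^*:=\{(x,t):0\le t\le1,\ |x-x_T(t)|\le K\}.$$
Our second geometric lemma says that these tubes do not overlap too much once a short piece has been deleted from each. It is proved in Section 4.

\begin{lemma}\label{bush}
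There are times $t_T\in[0,1]$, for $T\in\TT$, such that the function
$$G(x,t):=\sum_{T:\ |t-t_T|\ge K^{-2}}w_T1_{T^*}(x,t)$$
obeys $G\lesssim K^3N$ everywhere and $\int G^{5/2}\lesssim K^{11}NW$.
\end{lemma}

For an interval $I\subset[0,1]$, let $\TT_{I,near}$ be the set of $T\in\TT$ with $\Dist(t_T,I)<K^{-2}$, and let $\TT_{I,far}$ be its complement. The corresponding functions $f_A$ give a decomposition $f=f_{I,near}+f_{I,far}$. We write $RI=\{Rt:t\in I\}$.

\begin{prop}\label{far}
For every interval $I\subset[0,1]$,
$$\int_{\RR^2\times RI}|E_hf_{I,far}|^p\lesssim K^{12}R^{-\gamma/4}\|f\|_2^2.$$
\end{prop}

We first use this proposition to close the induction, and then prove it.

\subsection{The inductive step}

\begin{proof}[Proof of Theorem \ref{recursion}]
For $\alpha\in[0,1]$, cut $[0,1]$ at the points of $(\alpha+\ZZ)/K$. This gives at most $K+1$ intervals $I$, each of length at most $1/K$. The number of intervals with $T\in\TT_{I,near}$ is at most one more than the number of cut points within $K^{-2}$ of $t_T$. Its average over $\alpha$ is therefore at most $1+2/K$. So we can choose $\alpha$ such that
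$$\sum_Iw(\TT_{I,near})\le(1+2/K)W.$$
By Lemma \ref{subset} and the definition of $\cC(R/K)$,
$$\sum_I\int_{\RR^2\times RI}|E_hf_{I,near}|^p\le\cC(R/K)^p\sum_I\|f_{I,near}\|_2^2\le(1+2/K)\,\cC(R/K)^p\|f\|_2^2.$$
Our choice of $M$ gives $K^{25}\lesssim R^{\gamma/4}$. So by Proposition \ref{far},
$$\sum_I\int_{\RR^2\times RI}|E_hf_{I,far}|^p\lesssim K^{13}R^{-\gamma/4}\|f\|_2^2\lesssim K^{-p}\|f\|_2^2.$$
The triangle inequality in $L^p(\RR^2\times[0,R])$ finishes the proof.
\end{proof}

\subsection{The estimate for the far terms}

\begin{proof}[Proof of Proposition \ref{far}]
Let $A$ be a finite non-empty subset of $\TT_{I,far}$. Write $u=u_A$, $g=g_A$ and $\Omega=\RR^2\times I$. On $\Omega$ we have $\chi_T\le1_{T^*}+K^{-M}$. Hence
$$g\le G+K^{-M}W\le G+O(1)\quad\text{on }\Omega.$$
In particular $g^{5/2}\lesssim g+G^{5/2}$ there. By Lemma \ref{packets}(2) with $\lambda=g(\cdot,t)^{3/2}$, and by Lemma \ref{bush},
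$$\int_\Omega|u|^2g^{3/2}\lesssim\int_\Omega g^{5/2}\lesssim K^{11}NW.$$
H\"older's inequality and Proposition \ref{weighted} now give
$$\int_\Omega|u|^{16/5}\le\Big(\int\frac{|u|^4}{g}\Big)^{3/5}\Big(\int_\Omega|u|^2g^{3/2}\Big)^{2/5}\lesssim K^{10}N^{2/5}W.$$
By Lemmas \ref{packets}(1) and \ref{bush}, we also have $|u|^2\lesssim N^2g\lesssim K^3N^3$ on $\Omega$. Since $p=16/5+\gamma$ and $\gamma\le4/5$,
$$\int_\Omega|E_HF_A|^p\le\int_\Omega|u|^p\lesssim K^{12}N^{2/5+3\gamma/2}W=K^{12}N^{2p-4-\gamma/2}\|f\|_2^2.$$
As $A$ increases to $\TT_{I,far}$, the functions $F_A$ converge in $L^2(B(0,N+4))$, so $E_HF_A$ converges pointwise. By Fatou's lemma, the bound also holds for $A=\TT_{I,far}$. Undoing the scaling \eqref{scaling} multiplies the integral by $N^{4-2p}$, which gives the proposition.
\end{proof}

\section{Estimates about the geometry of rectangles and tubes}

It remains to prove Lemmas \ref{count} and \ref{bush}.

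\subsection{Counting approximate rectangles}

\begin{proof}[Proof of Lemma \ref{count}]
Write $\Phi=\Phi_{ik}$, and let $\nu^\perp$ be a unit vector perpendicular to $\nu$. Suppose that $j$ and $j'$ both obey $|(\nabla H(\cdot)-\nabla H(i))\cdot\nu|\le C_0$, as $i$ itself does. If $|j'-j|\ge200C_0$, then \eqref{grad} gives
$$|(j'-j)\cdot\nu|\le2C_0+|j'-j|/100\le|j'-j|/50.$$
So the unit vector in the direction of $j'-j$ is within $1/40$ of $\nu^\perp$ or of $-\nu^\perp$.

From the points to be counted, discard the $O(C_0^2)$ points with $|j-i|<200C_0$. By symmetry it is enough to count the remaining points with $(j-i)\cdot\nu^\perp>0$. We claim that any two of these are less than $200C_0$ apart, which proves the lemma.

Suppose not, and order the two points so that $(j'-j)\cdot\nu^\perp>0$. Then $j-i=ra$ and $j'-j=db$, where $r,d\ge200C_0$ and $a,b$ are unit vectors with $|a-b|\le1/20$. Since $\nabla^2\Phi\ge\mathrm{Id}$,
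$$0=\Phi(i)\ge\Phi(j)-r\,\nabla\Phi(j)\cdot a+r^2/2.$$
Also $|\Phi(j)|\le2C_0r\le r^2/100$, so $\nabla\Phi(j)\cdot a\ge0.49r$. On the other hand,
$$|\nabla\Phi(j)|=|\nabla H(j)-\nabla H(i+k-j)|\le1.01\big(|j-i|+|j-k|\big)\le3r.$$
Hence $\nabla\Phi(j)\cdot b\ge r/3$, and convexity gives $\Phi(j')-\Phi(j)\ge rd/3$. But $j,j'\in J(i,k)$, so
$$\Phi(j')-\Phi(j)\le2C_0(r+d)+2C_0r\le3rd/100.$$
This contradiction proves the claim.
\end{proof}

\subsection{Segments in the plane}

The next lemma is a version of C\'ordoba's $L^2$ estimate \cite{C}, for segments centered at the velocities $v_T$.

\begin{lemma}\label{segments}
For each $T\in\TT$, let $b_T\in\RR^2$ be any vector, and define a function on $\RR^2$ by
$$\kappa_T(v):=\big|\{r\in[-1,1]:|v-v_T-rb_T|\le1\}\big|.$$
Then $\big\|\sum_Tw_T\kappa_T\big\|_2^2\lesssim W\log N$.
\end{lemma}

\begin{proof}
Expand the square. By symmetry, it is enough to show that for each $T$,
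\begin{equation}\label{row}
\sum_{T':\,|b_{T'}|\le|b_T|}w_{T'}\int\kappa_T\kappa_{T'}\lesssim\log N.
\end{equation}
Let $D=1+|b_T|$, and let $\ell$ be a line containing $v_T$ and $v_T+b_T$. Then $\kappa_T\lesssim1/D$, and $\kappa_T$ is supported within distance $1$ of $\ell$. If $d=\Dist(v_{T'},\ell)$, then
$$\int\kappa_T\kappa_{T'}\lesssim\frac1D\big|\{r\in[-1,1]:\Dist(v_{T'}+rb_{T'},\ell)\le2\}\big|\lesssim\frac1{D(1+d)}.$$
Indeed, if $d\ge4$ and this set is non-empty, then the component of $b_{T'}$ normal to $\ell$ has length at least $d/2$, so the set has measure at most $8/d$.

A term of \eqref{row} vanishes unless $|v_{T'}-v_T|\le2D$. By \eqref{velocity}, the $T'$ with $|v_{T'}-v_T|\le2D$ and $m\le d<m+1$ have total mass $O(D)$. Summing over the integers $0\le m\lesssim N$ gives \eqref{row}.
\end{proof}

\subsection{Decomposing into bushes}

\begin{proof}[Proof of Lemma \ref{bush}]
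Let $\beta$ run down through the powers of $2$, starting with the least one that is at least $\max(W,1)$ and ending with $\beta=1$. At stage $\beta$, look for a point $(x_0,t_0)$ such that the remaining $T$ with $(x_0,t_0)\in T^*$ have total mass greater than $\beta$. If there is one, call the set of these $T$ a bush with root $(x_0,t_0)$, set $t_T=t_0$ for its members, and remove them. Repeat until there is no such point, and then pass to the next stage. Set $t_T=0$ for the tubes left at the end.

Let $G_B$ be the contribution to $G$ of a bush $B$. Let $G_\beta$ be the sum of $G_B$ over the bushes of stage $\beta$, and let $G_0$ be the contribution of the leftover tubes. Then $G_0\le1$, so $\int G_0^{5/2}\le\int G_0\lesssim K^2W$. When stage $\beta$ begins, the remaining tubes through any point have mass at most $2\beta$. So $G_\beta\le2\beta$, each bush of this stage has $\beta<w(B)\le2\beta$, and there are at most $W/\beta$ such bushes.

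Fix a bush $B$ of stage $\beta$, with root $(x_0,t_0)$. The function $G_B$ vanishes unless $K^{-2}\le|t-t_0|\le1$. If $T'\in B$ contributes to $G_B(x,t)$, then its tube contains both $(x,t)$ and the root, and so
\begin{equation}\label{project}
\Big|v_{T'}-\frac{x-x_0}{t-t_0}\Big|\le2K^3.
\end{equation}
By \eqref{velocity}, $G_B\lesssim K^6$. This gives the first claim of the lemma:
$$G\lesssim1+\sum_\beta\min(\beta,K^6W/\beta)\lesssim1+K^3W^{1/2}\lesssim K^3N.$$

For the second claim, define a function on $\RR^2$ by
$$\phi(v):=w\big(\{T'\in B:|v_{T'}-v|\le4K^3\}\big).$$
We have $\phi\lesssim K^6$ and $\int\phi\lesssim K^6\beta$, so $\|\phi\|_2\lesssim K^6\beta^{1/2}$. Now take any $T\in\TT$, and put
$$b_T=K^2\big(x_T(t_0)-x_0\big),\qquad r=\frac1{K^2(t-t_0)}.$$
For $K^{-2}\le|t-t_0|\le1$, we have $|r|\le1$ and $|dt/dr|\le K^2$. If moreover $(x,t)\in T^*$, then $(x-x_0)/(t-t_0)$ is within $K^3$ of $v_T+rb_T$. So \eqref{project} shows that
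$$G_B(x,t)\le\phi(v_T+rb_T+y)\quad\text{for all }|y|\le1.$$
Integrating over $T^*$, whose horizontal sections have area $\pi K^2$, and averaging in $y$, we get
$$\int_{T^*}G_B\lesssim K^4\int_{-1}^1\int_{|y|\le1}\phi(v_T+rb_T+y)\,dy\,dr=K^4\int\phi\,\kappa_T.$$
By Cauchy--Schwarz, Lemma \ref{segments} and the bound $W\lesssim N^2$,
$$\int G_BG\le\sum_Tw_T\int_{T^*}G_B\lesssim K^4\|\phi\|_2(W\log N)^{1/2}\lesssim K^{10}\beta^{1/2}N(\log N)^{1/2}.$$
Summing over the at most $W/\beta$ bushes of stage $\beta$,
$$\int G_\beta^{5/2}\le(2\beta)^{1/2}\sum_B\int G_BG\lesssim K^{10}NW(\log N)^{1/2}.$$
There are $O(\log N)$ stages. So the triangle inequality in $L^{5/2}$ gives
$$\int G^{5/2}\lesssim K^{10}(\log N)^3NW\lesssim K^{11}NW.$$
This proves Lemma \ref{bush} and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
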